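# A short proof of Digne's theorem on dual braid monoids of type $\tilde A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne proved that the dual braid monoids of type $\tilde A$ have the Artin group as their group of fractions, that they are presented by the dual braid relations, and that they are quasi-Garside for essentially one Coxeter element. We give short elementary proofs of all three statements. We use no topology, no general formula for reflection length, and no classification of the divisors of a Coxeter element. The proof of the first statement applies unchanged to every finite or irreducible affine Coxeter group.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of rank $n$, let $R$ be its set of reflections, and let $\ell$ be the word length with respect to $R$. A product $w=w_1\cdots w_k$ is *reduced* if $\ell(w)=\sum\ell(w_i)$. A *reduced factorization* is a reduced product of reflections. Write $u\le w$ if there is a reduced product $w=uv$. Since $R$ is closed under conjugation, it is equivalent to ask for a reduced product $w=v'u$, and every subproduct of a reduced product for $w$ is $\le w$.

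Fix a Coxeter element $c$, that is, a product of the elements of $S$ in some order, and put $P=\{w:w\le c\}$. The *dual monoid* $M$ has generators $\underline w$ for $w\in P$. Its relations are $\underline 1=1$ and $\underline u\,\underline v=\underline{uv}$ for each reduced product $uv\in P$. Its group of fractions $G$ is the group with the same presentation. Let $A$ be the Artin group of $(W,S)$, with generators $\sigma_s$.

A monoid is *quasi-Garside* with Garside element $\Delta$ if:

- each element is a product of only boundedly many nontrivial factors;
- it is cancellative, and is a lattice for both left and right divisibility;
- the left and right divisors of $\Delta$ coincide and generate it.

**Theorem** (Digne [Di, §§3–5]). *Let $W$ be of type $\tilde A_{n-1}$, $n\ge2$, with generators $s_i$, $i\in\mathbb Z/n$, numbered around the diagram. Let $c$ be any Coxeter element. Let $p$ be the number of $i$ for which $s_{i-1}$ precedes $s_i$ in $c$, and let $q=n-p$.*

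**(I)** *The map $\sigma_s\mapsto\underline s$ defines an isomorphism $A\to G$.*

**(II)** *The monoid $M$ and the group $G$ are presented by the generators $\underline r$, for $r\in R\cap P$, and the relations*
$$\underline r\;\underline t=\underline{rtr}\;\underline r\qquad(r\ne t,\ rt\le c).\tag{1}$$

**(III)** *If $\min(p,q)=1$, then $M$ is quasi-Garside with Garside element $\underline c$. Otherwise $M$ is not a lattice for divisibility.*

### Earlier proofs

Digne computes $\ell$ on all of $W$ and then classifies $P$ by noncrossing diagrams in an annulus. He deduces (II) and (III) by case analyses that rely on the corresponding results in type $A$. For (I) he uses the realization of $A$ as a group of braids in $\mathbb C^*$ and checks the relations on pictures. Brestensky and Reading [BR] develop the annular model further, and McCammond [Mc] explains the failure of the lattice property through Euclidean isometries.

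Statement (I) was extended to all affine types by McCammond and Sulway [MS]. Paolini and Salvetti [PS] reproved it using discrete Morse theory. In finite type it is due to Bessis [Be] and Brady–Watt [BW], and a uniform proof was completed by Chapuy and Douvropoulos [CD]. See O'Brien [OB] for further cases and the state of the general problem.

Statement (II) amounts to Hurwitz transitivity for every element of $P$. In arbitrary Coxeter groups this is proved for $c$ itself in [IS, BDSW], and for all of $P$ in a recent preprint of Wegener [We].

### What is new

The statements are known; the contribution is the proof.

- For (I), we lift reflections to $A$ by an explicit sign rule that is compatible with cyclic rotation of $c$. One induction on the rank then lifts every reduced factorization of $c$. No description of $P$ is needed, even in length one or two. To my knowledge this argument is new. It covers all finite and irreducible affine types at once.
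- For (III), we show that an element $u\le w$ lies below a given lower cover of $w$ exactly when it preserves one explicit set of integers (Lemma 6). This replaces both the classification of $P$ and the case-by-case construction of joins.
- For (II), the classical Clebsch–Hurwitz reduction for the symmetric group suffices, with one extra case of length two.

None of the earlier results above is used, not even in type $A$. We assume only textbook facts on root systems [Hu, Chs. 5–6] and the description of $\tilde A_{n-1}$ by affine permutations [BB, §8.3]. Borrowed tools are credited and reproved where they occur.

A *Hurwitz move* on a tuple of group elements replaces adjacent entries $(g,h)$ by $(ghg^{-1},g)$, or does the inverse. It preserves the product. We write $\sim$ for the resulting equivalence relation. The relations (1) hold in $M$, since both sides equal $\underline{rt}$.

## 2. Proof of (I)

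In this section only, number $S$ so that $c=s_1\cdots s_n$, and regard $c$ as this word. Write $\sigma_i=\sigma_{s_i}$.

Let $V$ be the reflection representation, with simple roots $\alpha_i=\alpha_{s_i}$ and form $\langle\alpha_i,\alpha_j\rangle=-2\cos(\pi/m_{ij})$. A reflection $t$ with positive root $\beta_t$ acts by $tv=v-\langle\beta_t,v\rangle\beta_t$. Each $s\in S$ permutes the positive roots other than $\alpha_s$. For $J\subseteq S$, the reflections of $W_J$ are those whose roots lie in $V_J=\operatorname{span}\{\alpha_s:s\in J\}$. Let $c_J$ be the subword of $c$ on the letters of $J$.

### Lifting reflections

A *sign function* is the sign $\varepsilon:V\setminus\{0\}\to\{\pm1\}$ of a total order making $V$ an ordered real vector space. For any word $w=r_1\cdots r_k$ in $S$, put
$$[w]_\varepsilon=\sigma_{r_1}^{\varepsilon(\gamma_1)}\cdots\sigma_{r_k}^{\varepsilon(\gamma_k)}\in A,\qquad \gamma_j=r_1\cdots r_{j-1}\alpha_{r_j}.$$
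This construction is due to Dyer. Such elements are known as Mikado braids. They are used in [DG, Go] to describe the elements $\underline w$ in finite type, with (I) taken as known.

**Lemma 1.** *The element $[w]_\varepsilon$ depends only on $w\in W$ and $\varepsilon$, and $[uv]_\varepsilon=[u]_\varepsilon[v]_{\varepsilon\circ u}$.*

*Proof.* Inserting $ss$ into a word inserts two opposite roots, so the two new letters cancel.

The two sides of a braid move of length $m$ carry the same $m$ roots in opposite orders. These roots lie in angular order in a pointed plane cone, so their signs change at most once. After exchanging the sides if necessary, the signs are $+^k-^{m-k}$ on the first side and $-^{m-k}+^k$ on the second. The two lifts therefore have the form $ab^{-1}$ and $d^{-1}e$, with $a,b,d,e$ positive alternating words. The sides begin with different letters and end with different letters, so $da$ and $eb$ are alternating words of length $m$. Hence $da=eb$ in $A$, and the lifts agree.

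The product formula follows by concatenating words. ∎

Following Reading and Speyer [RS, §3], define a skew-symmetric form on $V$ by
$$\omega_c(\alpha_i,\alpha_j)=-\langle\alpha_i,\alpha_j\rangle\ge0\qquad(i<j).$$
For $t\in R$, call $\varepsilon$ *adapted to* $(c,t)$ if $\varepsilon(\beta_t)=1$ and $\varepsilon(v)=1$ whenever $\omega_c(v,\beta_t)>0$. Put
$$L_c(t)=\{[t]_\varepsilon:\varepsilon\text{ is adapted to }(c,t)\}.$$
For example, in type $A_2$ we get $L_c(s_1s_2s_1)=\{\sigma_1\sigma_2\sigma_1^{-1}\}$.

**Lemma 2.**

(a) *$L_c(t)$ is nonempty, and $L_c(s)=\{\sigma_s\}$ for $s\in S$.*

(b) *If $t\in W_J$, then $L_c(t)$ is contained in the image in $A$ of $L_{c_J}(t)$.*

(c) *If $c'=s_2\cdots s_ns_1$, then $L_c(t)=\sigma_1\,L_{c'}(s_1ts_1)\,\sigma_1^{-1}$.*

*Proof.* (a) Order $V$ lexicographically, first by $\omega_c(\cdot,\beta_t)$ and then by the coordinates in the basis of simple roots. This order is adapted. The second assertion is immediate.

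(b) Restrict $\varepsilon$ to $V_J$, on which $\omega_c=\omega_{c_J}$.

(c) Put $s=s_1$ and $t'=sts$. By (a) we may assume $t\ne s$, so $\beta_{t'}=s\beta_t$. For $j>1$ put $a_j=-\langle\alpha_1,\alpha_j\rangle$. Then $s\alpha_j=\alpha_j+a_j\alpha_1$ and $\omega_{c'}(\alpha_j,\alpha_1)=a_j$. For $i,j>1$ it follows that
$$\omega_{c'}(s\alpha_1,s\alpha_j)=a_j,\qquad \omega_{c'}(s\alpha_i,s\alpha_j)=\omega_c(\alpha_i,\alpha_j)+a_ia_j-a_ia_j.$$
Thus $\omega_{c'}(su,sv)=\omega_c(u,v)$ for all $u,v$. So $\varepsilon$ is adapted to $(c,t)$ if and only if $\varepsilon\circ s$ is adapted to $(c',t')$. For such $\varepsilon$, Lemma 1 applied to $t=st's$ gives
$$[t]_\varepsilon=\sigma_1^{\varepsilon(\alpha_1)}\;[t']_{\varepsilon\circ s}\;\sigma_1^{-\varepsilon(t\alpha_1)}.$$
Write $\beta_t=\sum b_j\alpha_j$. By skew-symmetry,
$$\omega_c(t\alpha_1,\beta_t)=\omega_c(\alpha_1,\beta_t)=\sum_{j>1}a_jb_j\ge0.$$
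If this number is positive, then $\varepsilon(\alpha_1)=\varepsilon(t\alpha_1)=1$, as required.

If it is zero, then $t$ is a reflection of $\langle s\rangle\times W_K$, where $K=\{s_j:j>1,\ a_j=0\}$. Since $t\neq s$, we get $t=t'\in W_K$. Then $t\alpha_1=\alpha_1$ and $\sigma_1$ commutes with $[t']_{\varepsilon\circ s}$. So again $[t]_\varepsilon=\sigma_1[t']_{\varepsilon\circ s}\sigma_1^{-1}$. ∎

### Lifting factorizations

For the rest of this section, $W$ is finite or irreducible affine. The form $\langle\ ,\ \rangle$ is then positive semidefinite, and its radical $N$ has dimension $0$ or $1$ respectively. The group $W$ fixes $N$ pointwise and acts on $V/N$ through a finite group. Every $W_J$ with $J\ne S$ is finite.

We need two standard observations.

- **(F1)** If $cv=v$, then $v\in N$. Indeed, comparing $\alpha_1$-coordinates in $s_2\cdots s_nv=s_1v$ shows that $s_1v=v$, and we continue with $s_2,\dots,s_n$.
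- **(F2)** For reflections $t_i$, the image of $t_1\cdots t_k-1$ lies in the span of the $\beta_{t_i}$.

Together they give $\ell(c)\ge n-1$. Since $\det c=(-1)^n$, we get $\ell(c)=n$.

The next lemma says, in the affine case and in the language of [Mc], that every reduced factorization of $c$ contains a vertical reflection.

**Lemma 3.** *If $c=t_1\cdots t_n$ with $t_i\in R$ and $n\ge1$, then $c^k\beta_{t_i}$ is negative for some $i$ and some $k\in\mathbb Z$.*

*Proof.* Suppose not. Let $\beta$ be any of the $\beta_{t_i}$, and let $h$ be the order of $c$ on $V/N$. Then $c^h\beta=\beta+\nu$ with $\nu\in N$. The roots $c^{kh}\beta=\beta+k\nu$ are positive for all $k\in\mathbb Z$, so $\nu=0$. Hence
$$\hat\beta=\beta+c\beta+\dots+c^{h-1}\beta$$
is a nonzero vector fixed by $c$, and $\hat\beta\in N$ by (F1). If $W$ is finite, this is a contradiction.

If $W$ is affine, then $c$ is an isometry of determinant $(-1)^n$ of the Euclidean space $V/N$ of dimension $n-1$. It therefore fixes some $v+N$ with $v\notin N$. Now $h\langle\beta,v\rangle=\langle\hat\beta,v\rangle=0$. So every $t_i$ fixes $v$, and $cv=v$, contrary to (F1). ∎

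The following induction rotates $c$ until a letter can be deleted. The pattern is familiar from Bernstein–Gelfand–Ponomarev reflection functors and from Reading's sortable elements.

**Proposition 4.** *If $c=t_1\cdots t_n$ with $t_i\in R$, and $\tau_i\in L_c(t_i)$ for each $i$, then $(\tau_1,\dots,\tau_n)\sim(\sigma_1,\dots,\sigma_n)$.*

*Proof.* We induct on $n$, the case $n=0$ being empty. To *rotate* the data is to replace $c$, $t_i$, $\tau_i$ by
$$c'=s_2\cdots s_ns_1,\qquad s_1t_is_1,\qquad\sigma_1^{-1}\tau_i\sigma_1.$$
By Lemma 2(c), rotation and its inverse preserve the hypothesis. They also preserve the conclusion, because
$$(\sigma_1,\dots,\sigma_n)\sim\sigma_1(\sigma_2,\dots,\sigma_n,\sigma_1)\sigma_1^{-1}.$$

A rotation replaces $\beta_{t_i}$ by $s_1\beta_{t_i}$, unless $t_i=s_1$. Suppose this exception never occurred under repeated rotation in either direction. Then $kn$ rotations would replace $\beta_{t_i}$ by $c^{-k}\beta_{t_i}$, for every $k\in\mathbb Z$. All these roots would be positive, contrary to Lemma 3.

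So we may assume that $t_i=s_1$ for some $i$. Then $\tau_i=\sigma_1$, and
$$(\tau_1,\dots,\tau_n)\sim(\sigma_1,\ \sigma_1^{-1}\tau_1\sigma_1,\dots,\sigma_1^{-1}\tau_{i-1}\sigma_1,\ \tau_{i+1},\dots,\tau_n).$$
The last $n-1$ entries project to reflections with product $c_J$, where $J=S\setminus\{s_1\}$. Since $W_J$ is finite, (F1) gives $(c_J-1)V_J=V_J$. By (F2) and a dimension count, the roots of these $n-1$ reflections span $V_J$. So the reflections lie in $W_J$.

Since $c'_J=c_J$, Lemma 2(b,c) shows that the last $n-1$ entries are the image of a tuple satisfying the hypothesis for $c_J$. By induction they are equivalent to $(\sigma_2,\dots,\sigma_n)$. ∎

**Proof of (I), for $W$ finite or irreducible affine.** Choose $\lambda(t)\in L_c(t)$ for each $t\in R\cap P$. For $u\in P$ with reduced factorization $t_1\cdots t_k$, put $\lambda(u)=\lambda(t_1)\cdots\lambda(t_k)$. This does not depend on the factorization: after appending the lifts of a fixed reduced factorization of $u^{-1}c$, the product is $\sigma_1\cdots\sigma_n$ by Proposition 4. Hence $\underline u\mapsto\lambda(u)$ defines a homomorphism $\lambda:G\to A$, which sends $\underline s$ to $\sigma_s$.

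Conversely, let $i<j$ with $m=m_{ij}<\infty$. The reflections $r_k=s_i(s_is_j)^{k-1}$ satisfy $r_kr_{k+1}=s_is_j\le c$, with $r_2=s_j$ and $r_{m+1}=s_i$. So $\underline{r_k}\,\underline{r_{k+1}}=\underline{s_i}\,\underline{s_j}$ for all $k$. Group the product $\underline{r_2}\,\underline{r_3}\cdots\underline{r_{m+1}}$ into adjacent pairs, starting from its first or from its second factor. This gives the two sides of the braid relation between $\underline{s_i}$ and $\underline{s_j}$. Thus $\sigma_s\mapsto\underline s$ defines a homomorphism $\psi:A\to G$, and $\lambda\psi=\mathrm{id}$.

Finally, every $t\in R\cap P$ occurs in a reduced factorization of $c$. By Proposition 4, projected to $W$, this factorization is equivalent to $(s_1,\dots,s_n)$. By (1), Hurwitz moves do not change the subgroup of $G$ generated by the underlined entries. So $\psi$ is surjective. ∎

## 3. Cuts of affine permutations

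From now on $W$ has type $\tilde A_{n-1}$, with generators numbered as in the Theorem. It is the group of bijections $w$ of $\mathbb Z$ with $w(a+n)=w(a)+n$ and $\sum_{a=1}^n(w(a)-a)=0$. Congruences are modulo $n$. The reflections are the maps $(a\ b)$, for $a\not\equiv b$, which exchange $a+kn$ and $b+kn$ for all $k$. We have $s_a=(a\ \ a{+}1)$.

As in [Di], divide $\mathbb Z$ into two *sides*,
$$X=\{a:s_{a-1}\text{ precedes }s_a\text{ in }c\},\qquad Y=\mathbb Z\setminus X.$$
They consist of $p\ge1$ and $q\ge1$ residue classes. Apply the letters of $c$ from right to left. A point of $X$ moves up until it reaches the next point of $X$, and a point of $Y$ moves down until it reaches the next point of $Y$.

Order $\mathbb Z$ circularly: first $X$ increasing, then $Y$ decreasing. Let $(a,b]$ denote the circular interval from $a$, excluded, to $b$, included.

The *blocks* of $w\in W$ are its finite orbits, together with the union of its infinite orbits if it has any. The infinite block is invariant under translation by $n$, while the points of a finite block are pairwise incongruent. Call $w$ *oriented* if its infinite block, if any, meets both sides, and $w$ sends each point to the next point of its block in the circular order. Thus $c$ is oriented, with the single block $\mathbb Z$.

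A *cut* of an oriented $w$ is a pair $a\ne b$ in one block $B$, subject to one condition: if $B$ is infinite and $a,b$ are on the same side, then $|a-b|<n$. The *arc* of the cut is $I=(a,b]\cap B$. Exchanging $a$ and $b$ replaces $I$ by $B\setminus I$.

**Lemma 5.** *Let $w$ be oriented and $t=(a\ b)$. Then $t\le w$ if and only if $a,b$ is a cut of $w$. In that case $wt$ is oriented, its blocks refine those of $w$, and the arc of the cut is a union of blocks of $wt$.*

*Proof.* First let $w\in W$ be arbitrary. If $x$ lies on a cycle of length $m$ of the induced permutation of $\mathbb Z/n$, then $w^m(x)=x+hn$. Call $h$ the *shift* of the cycle, and let $f(w)$ be the number of cycles of shift $0$.

Passing from $w$ to $wt$ exchanges the images of $a+kn$ and $b+kn$ for each $k$. This splits one cycle or merges two, and the shift of the long cycle is the sum of the shifts of the two short ones. So $f$ changes by at most $1$, which gives $\ell(w)\ge n-f(w)$. Moreover, $f$ increases in exactly two situations. We describe them for oriented $w$, up to exchanging $a$ and $b$.

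*A cycle of shift $0$ is split off.* This means that $b=w^k(a)$ with $0<k<m$, where $m$ is the length of the cycle through $a$. Equivalently, $a,b$ is a cut within one orbit. The arc $I=\{w(a),\dots,w^k(a)\}$ and its translates by multiples of $n$ become blocks of $wt$. On the remaining points, $wt$ acts as $w$ does but skips these blocks.

*Two cycles of opposite nonzero shifts merge.* This means that $a\in B\cap X$ and $b\in B\cap Y$, where $B$ is the infinite block. Then $B$ breaks into the finite blocks $F+kn$, where
$$F=\{x\in B\cap X:a<x\le a+n\}\cup\{y\in B\cap Y:b\le y<b+n\}.$$
Each is traversed in circular order, and $I=\bigcup_{k\ge0}(F+kn)$.

So $f$ increases exactly for cuts, and then $wt$ has the stated properties. Every oriented $w\ne1$ has a cut. Induction on $n-f(w)$ therefore gives $\ell(w)=n-f(w)$ for oriented $w$. Consequently $\ell(wt)=\ell(w)-1$ for a cut, while otherwise $\ell(wt)\ge n-f(wt)\ge\ell(w)$. ∎

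Every $u\le w$ is reached from $w$ by a chain $w>wt_1>wt_1t_2>\cdots$ with $t_i\in R$. Hence *every element of $P$ is oriented, and if $u\le w$ in $P$, the blocks of $u$ refine those of $w$.*

**Lemma 6.** *Let $u\le w$ in $P$. Let $a,b$ be a cut of $w$ with arc $I$, and put $t=(a\ b)$. Then $u\le wt$ if and only if $u(I)=I$.*

*Proof.* If $u\le wt$, then $I$ is a union of blocks of $u$, by Lemma 5.

Conversely, suppose $u(I)=I$ and write $w=uv$, so that $v\le w$. The permutation $w$ carries exactly one point into $I$ from outside, namely $a$. It carries exactly one point out of $I$, namely $b$. Since $u(I)=I$, the same holds for $v$.

A finite orbit enters $I$ as often as it leaves, so a finite orbit of $v$ contains both or neither of $a,b$. Thus $a,b$ lie in one block of $v$. If that block is infinite, so is the block of $w$ containing it. Hence $a,b$ is a cut of $v$. Therefore $\ell(vt)=\ell(v)-1$, and the product $wt=u\cdot vt$ is reduced. ∎

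## 4. Proof of (II)

By its definition, $M$ is generated by the $\underline r$, for $r\in R\cap P$, subject to equating any two reduced factorizations of the same $w\in P$. A Hurwitz move on such a factorization is an application of (1). So it suffices to show that all reduced factorizations of $w\in P$ are equivalent. We induct on $\ell(w)$, and assume $w\neq1$.

*Suppose $w(a)\not\equiv a$ for some $a$.* In a given equivalence class, choose a factorization with as few factors moving $a$ as possible. A move $(g,h)\to(ghg^{-1},g)$ with $g(a)=a$ does not change their number. So we may assume that they come first; call them $(a\ b_1),\dots,(a\ b_k)$.

If $b_i\not\equiv b_{i+1}$, the move
$$\big((a\ b_i),(a\ b_{i+1})\big)\to\big((b_i\ b_{i+1}),(a\ b_i)\big)$$
lowers $k$. So all the $b_i$ are congruent, and $k$ is odd because $w(a)\not\equiv a$. But $(a\ b_1)(a\ b_2)(a\ b_3)$ would be the reflection $(a\ \ b_1{-}b_2{+}b_3)$, so reducedness forces $k=1$. Thus every class contains a factorization beginning with $t=(a\ \ w(a))$. Now apply the induction hypothesis to $tw\in P$.

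*Suppose $w(a)\equiv a$ for all $a$.* Since $w$ is oriented, it adds $n$ on the class of some $x\in X$, subtracts $n$ on the class of some $y\in Y$, and fixes all other points. By Lemma 5, the reflections below $w$ are the $r_k=(x\ \ y{+}kn)$. The reduced factorizations of $w$ are therefore the pairs $(r_k,r_{k+1})$. A Hurwitz move takes $(r_k,r_{k+1})$ to $(r_{k-1},r_k)$, so they are all equivalent. ∎

## 5. Proof of (III)

**Proposition 7.** *$P$ is a lattice if and only if $\min(p,q)=1$.*

*Proof.* Suppose $p,q\ge2$, and choose $x<x'<x+n$ in $X$. For each $y\in Y$, the cut $c^{-1}(y),y$ of $c$ yields an element of $P$ that fixes $y$ and whose infinite block contains $X$. By Lemma 5, all these elements lie above both $(x\ x')$ and $(x'\ \ x{+}n)$. A join of these two reflections would therefore fix $Y$ pointwise, and so would have only finite blocks. Yet one of its blocks would contain $x$, $x'$ and $x+n$. So there is no join.

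Now suppose $\min(p,q)=1$. The diagram automorphism $s_i\mapsto s_{-i}$ exchanges $p$ and $q$, so we may assume that $Y$ is a single residue class. Let $E\subseteq P$, and let $w\in P$ be an upper bound of $E$ of minimal length. We show that $w$ lies below every upper bound. Then all joins exist, and hence so do all meets. By minimality and Lemma 6,
$$\text{no arc of a cut of $w$ is preserved by all elements of $E$.}\tag{2}$$

Descend from $c$ to a given upper bound one cut at a time. It suffices to prove the following step: if $w\le z\in P$, if $t=(a\ b)\le z$, and if $zt$ is an upper bound of $E$, then $w\le zt$.

Let $I$ be the arc of the cut $a,b$ of $z$. By Lemma 6, all elements of $E$ preserve $I$, and we must show that $w$ does. Suppose it does not. Then some block $B$ of $w$ meets $I$ without being contained in it. This block lies in the block of $z$ containing $a$ and $b$. Let $a'$ and $b'$ be the last points of $B$ at or before $a$ and $b$, respectively, in the circular order. Then $a'\ne b'$, and all elements of $E$ preserve
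$$I'=I\cap B=(a',b']\cap B.$$

By (2), the pair $a',b'$ is not a cut of $w$. So $B$ is infinite, $a'$ and $b'$ are on the same side, and $|a'-b'|\ge n$. As $B$ is periodic and meets both sides, $a$ and $b$ are on that side too, and $0<|a-b|<n$. The side must be $X$, because $Y$ is a single class. Exchanging $a$ and $b$ if necessary, we have $a<b<a+n$. This gives $a'<b'\le a'+n$, and hence $b'=a'+n$.

The finite sets $I'+kn$ thus partition $B\cap X$, and every $u\in E$ preserves each of them. An infinite block of $u$ would meet $B\cap X$, so $u$ has none. Also $u$ preserves $B\setminus X=Y$. Since $Y$ is a single class and the orbits of $u$ are finite, $u$ fixes $Y$ pointwise.

Take any $y\in Y$. The arc of the cut $a',y$ of $w$ is the union of $\bigcup_{k\ge0}(I'+kn)$ and a subset of $Y$. So every $u\in E$ preserves it, contradicting (2). ∎

It remains to pass from $P$ to $M$. This step is standard Garside theory ([Be, §0.5], [DDGKM, Ch. VI]). For completeness we include a proof, in the style of Dehornoy's calculus of complements.

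The assignments $\underline w\mapsto w$ and $\underline w\mapsto\ell(w)$ define homomorphisms $M\to W$ and $M\to\mathbb N$. The second vanishes only at $1$, so it bounds the number of nontrivial factors of an element. Together they show that if $\underline w=\underline{u_1}\cdots\underline{u_k}$, then $w=u_1\cdots u_k$ is reduced. So the left divisors of $\underline w$, and likewise its right divisors, are exactly the $\underline u$ with $u\le w$.

In particular, the left and right divisors of $\underline c$ coincide, generate $M$, and form a poset isomorphic to $P$. If $M$ is a lattice, so is this interval. The next lemma therefore completes the proof of (III).

**Lemma 8.** *If $P$ is a lattice, then $M$ is cancellative and is a lattice for left and for right divisibility.*

*Proof.* By symmetry we treat left cancellation and left divisibility, written $\preccurlyeq$. For $x,u\in P$ put $x\backslash u=x^{-1}(x\vee u)\in P$, so that $\underline x\;\underline{x\backslash u}=\underline u\;\underline{u\backslash x}$.

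Let $uv\in P$ be reduced, and put $x'=u\backslash x$. Left multiplication by $u$ is an order isomorphism $[1,u^{-1}c]\to[u,c]$. Hence $x\vee uv=ux'\vee uv=u(x'\vee v)$. This gives
$$(uv)\backslash x=v\backslash x',\qquad x\backslash(uv)=(x\backslash u)(x'\backslash v),$$
and comparing lengths shows that the last product is reduced. These two identities say that the recursion
$$D_x(1)=1,\qquad D_x(\underline u\,m)=\underline{x\backslash u}\;D_{u\backslash x}(m)$$
respects the defining relations of $M$. It therefore defines maps $D_x:M\to M$.

We have $D_1=\mathrm{id}$, so $D_x(\underline x\,m)=m$. This proves left cancellativity. The recursion also shows that $D_x$ preserves $\preccurlyeq$ and, by induction on the length of $m$, that $m\preccurlyeq\underline x\,D_x(m)$. Therefore
$$m\preccurlyeq\underline x\,m'\iff D_x(m)\preccurlyeq m'.$$
So the common multiples of $\underline x\,m_1$ and $m$ are the elements $\underline x\,m'$ with $m'$ a common multiple of $m_1$ and $D_x(m)$. By induction on the length of the first element, any two elements have a least common multiple. A common divisor of maximal length is then a greatest common divisor. ∎
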